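\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Legendrian Satellites and Optimally Twisted Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guadagni, Sabloff, and Yacavone showed that a genus $g$ exact Lagrangian cobordism between Legendrian knots induces a cobordism between their satellites once $2g+1$ full twists are added at the bottom and one at the top. We construct cobordisms with no twisting at the top. They need $2g$ twists at the bottom if the pattern is symmetrically oriented, as every pattern is after an isotopy. For $g \geq 1$, half a twist is enough if the pattern is uniformly oriented or if orientations are ignored. Using linearized contact homology, we then find all pairs of twisting numbers for which such a theorem holds for arbitrary, symmetric, uniform, and unoriented patterns.
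\end{abstract}

\maketitle

\section{Introduction}

Satellites are one of the few ways to make new exact Lagrangian cobordisms from a given one without knowing a handle decomposition for it. When the genus is positive, the known constructions add twists to the pattern. This paper gives a construction with fewer twists and determines exactly how many are needed. We first fix the relation under study.

\begin{definition}\label{def:cob}
Let $\Lambda_\pm$ be oriented Legendrian links in a contact $3$-manifold $(Y,\alpha)$. A \textbf{Lagrangian cobordism} $\Lambda_- \prec_L \Lambda_+$ is an oriented, embedded Lagrangian surface $L \subset (\R\times Y, d(e^t\alpha))$ such that
\begin{enumerate}
\item outside a compact set, $L$ consists of the oriented cylinders $(-\infty,-T]\times\Lambda_-$ and $[T,\infty)\times\Lambda_+$, and
\item $e^t\alpha|_L$ has a primitive that is constant for $t\le -T$ and for $t \geq T$.
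\end{enumerate}
Dropping all mention of orientations defines an \textbf{unoriented} cobordism, which may be non-orientable.
\end{definition}

Write $\Sigma(\Lambda,\Pi)$ for the Legendrian satellite of a knot $\Lambda$ by the closure of a Legendrian $n$-tangle $\Pi$, and $\Delta$ for the full twist on $n$ strands. An orientation of $\Pi$ gives signs $s=(s_1,\dots,s_n)$ to the strands at its boundary. It is \textbf{symmetric} if $s_k=s_{n+1-k}$ for all $k$, and \textbf{uniform} if all the signs agree.

Cornwell, Ng, and Sivek \cite[Theorem 2.4]{CNS} proved that a Lagrangian concordance from $\Lambda_-$ to $\Lambda_+$ induces one from $\Sigma(\Lambda_-,\Pi)$ to $\Sigma(\Lambda_+,\Pi)$. Guadagni, Sabloff, and Yacavone \cite[Theorem 1.4]{GSY} started instead from a genus $g$ cobordism $\Lambda_-\prec_L\Lambda_+$ and a cobordism of tangles $\Pi_-\prec_P\Pi_+$. They obtained
\begin{equation}\label{eq:ab}
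\Sigma(\Lambda_-,\Delta^a\Pi_-)\prec\Sigma(\Lambda_+,\Delta^b\Pi_+)
\end{equation}
for $(a,b)=(2g+1,1)$, and an unoriented cobordism for $(a,b)=(1,1)$. Later work has concentrated on concordances. Satellites preserve regular concordance \cite{Breen}, but the satellite of a decomposable concordance need not be decomposable \cite{Casals}.

Because of the twist at the top, the theorem in \cite{GSY} says nothing about $\Sigma(\Lambda_+,\Pi_+)$ itself, and for $g=0$ it does not recover the theorem in \cite{CNS}.

\begin{question}\label{q:main}
For which $(a,b)$ does \eqref{eq:ab} always hold? In particular, does it hold for $(2g,0)$?
\end{question}

Our first theorem removes the twist at the top.

\begin{theorem}\label{thm:construct}
Let $\Lambda_-\prec_L\Lambda_+$ be a connected cobordism of genus $g$ between Legendrian knots in $(Y,\alpha)$, and let $\Pi_-\prec_P\Pi_+$ be a cobordism of Legendrian $n$-tangles.
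\begin{enumerate}
\item If $\Pi_\pm$ are symmetrically oriented, then
\[\Sigma(\Lambda_-,\Delta^{2g}\Pi_-)\prec\Sigma(\Lambda_+,\Pi_+).\]
\item If $\Pi_\pm$ are uniformly oriented, then for every $a\in\{\frac12,1,\frac32,\dots,2g\}$,
\[\Sigma(\Lambda_-,\Delta^{a}\Pi_-)\prec\Sigma(\Lambda_+,\Pi_+).\]
\item For arbitrary $\Pi_\pm$ and possibly unoriented $P$, both conclusions hold with unoriented cobordisms.
\end{enumerate}
\end{theorem}

Twisting depends on how a pattern in $J^1S^1$ is cut open into a tangle, and there is always a symmetric way to cut. So every satellite of $\Lambda_+$ occurs, untwisted, at the top.

\begin{corollary}\label{cor:recut}
For any cobordism $\Pi_-\prec\Pi_+$ of oriented $n$-tangles, there is a tangle $\Pi_-'$ on at most $3n$ strands, whose closure is Legendrian isotopic to that of $\Pi_-$, such that
$\Sigma(\Lambda_-,\Delta^{2g}\Pi'_-)\prec\Sigma(\Lambda_+,\Pi_+)$
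for every $L$ as in Theorem~\ref{thm:construct}.
\end{corollary}

Our second theorem answers Question~\ref{q:main}. Let $\N=\{0,1,2,\dots\}$. Call a pair $a,b\in\frac12\N$ \textbf{admissible} in genus $g$ for a class of tangles if \eqref{eq:ab} holds for all connected genus $g$ cobordisms $L$ between knots, all $n$, and all cobordisms $P$ between $n$-tangles in the class. For arbitrary orientations we require $a,b\in\N$, so that the twisted tangles are oriented. For unoriented tangles, both $P$ and the cobordism \eqref{eq:ab} are unoriented.

\begin{theorem}\label{thm:sharp}
In each genus $g\geq1$, the admissible pairs are exactly the following.
\[
\begin{array}{l|l}
\text{class of tangles} & \text{admissible pairs}\\ \hline
\text{arbitrarily oriented} & a=b+2g,\quad b\geq 1\\
\text{symmetrically oriented} & a=b+2g\\
\text{uniformly oriented} & 0<a\le b+2g\\
\text{unoriented} & 0<a\le b+2g
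\end{array}
\]
Every other pair fails in the standard contact $\R^3$, with $P$ a trivial cylinder and $L$ decomposable without $0$-handles.
\end{theorem}

In particular, the hypothesis on orientations in Theorem~\ref{thm:construct}(1) cannot be dropped. The counterexample is a pair of Whitehead doubles.

\begin{remark}
The closest precedents for Theorem~\ref{thm:construct} concern decomposable cobordisms in $\R^3$. For these, \cite[Corollary 4.12]{GSY} reduces the top twist to a half twist under further hypotheses, and \cite[Theorem 4.4 and Example 4.9]{GSY} remove it for symmetric orientations when $L$ has no $0$-handles. Theorem~\ref{thm:construct} makes no assumption on how $L$ is built.
\end{remark}

Section~\ref{sec:background} sets up tangles, fronts, and the contact homology obstruction. Theorem~\ref{thm:construct} and Corollary~\ref{cor:recut} are proved in Section~\ref{sec:construct}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:obstruct}. Section~\ref{sec:fillings} gives an application to fillings and lists what remains open.

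\section{Background and Conventions}\label{sec:background}

\subsection{Tangles and Satellites}

Give $J^1[0,1]$ the contact form $dz-y\,dx$. A \textbf{Legendrian $n$-tangle} is a compact Legendrian submanifold that, near $x=0$ and $x=1$, consists of horizontal strands at the heights
\[z_k=\tfrac12-\tfrac{k}{n+1},\qquad 1\le k\le n,\]
and has no other boundary points. Note that $z_{n+1-k}=-z_k$. An orientation must induce the same signs $s$ at both sides. Cobordisms of tangles are as in Definition~\ref{def:cob}, and must also be cylindrical near $x=0$ and $x=1$. Products of tangles are concatenations. The half twist $\Delta^{1/2}$ is the positive braid in which any two strands cross once.

The satellite $\Sigma(\Lambda,\Pi)$ is obtained by closing $\Pi$ up in $J^1S^1$, shrinking $y$ and $z$, and mapping the result into a standard neighborhood of $\Lambda$. It is well defined up to Legendrian isotopy \cite{NT}. In $\R^3$, its front is the $n$-copy of the front of $\Lambda$, made of $n$ small vertical translates, with $\Pi$ inserted.

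\subsection{Fronts and Elementary Cobordisms}

We read fronts from left to right and number strands from the top. The letters $l_k$, $r_k$, and $\sigma_k$ denote a left cusp, a right cusp, and a crossing on strands $k$ and $k+1$. The Legendrian Reidemeister moves include
\[l_1\sigma_2r_1\simeq 1,\quad \sigma_1\sigma_2r_1\simeq r_2,\quad \sigma_2\sigma_1r_2\simeq r_1,\quad \sigma_1\sigma_2\sigma_1\simeq\sigma_2\sigma_1\sigma_2.\]
For a positive $4$-braid $w$, let $[w]=l_1l_3\,w\,r_3r_1$ be its plat closure. Let $\Upsilon\simeq[\sigma_2]$ be the maximal Legendrian unknot.

Three moves induce cobordisms from the old front to the new one \cite{BST,EHK}: a Legendrian isotopy, the addition of a split copy of $\Upsilon$ (a $0$-handle), and the deletion of a subword $r_kl_k$ (a $1$-handle). A $1$-handle is oriented if the orientations of the joined strands match. Cobordisms may be stacked, and stacks of these three types are called \textbf{decomposable}. The same applies to tangles.

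\subsection{Linearized Contact Homology}

We work over $\F=\Z/2$. The Chekanov--Eliashberg algebra of a link in $\R^3$ is freely generated by the crossings and right cusps of a front \cite{Chekanov,Ng}. An \textbf{augmentation} is a unital algebra map $\eps$ to $\F$ with $\eps\partial=0$. The \textbf{linear part} of an element is its part of word length one after substituting $c+\eps(c)$ for each generator $c$. Taking linear parts of $\partial$ gives a differential $\partial^\eps$ on the span of the generators. Let $d(\eps)$ be the dimension of its homology.

An orientation gives a $\Z/2$ grading. The odd generators are the right cusps and the crossings whose strands point in opposite horizontal directions. An augmentation is \textbf{graded} if it vanishes on odd generators. In that case the odd part of the homology has dimension
\begin{equation}\label{eq:odd}
d_1(\eps)=\#\{\text{odd generators}\}-\operatorname{rank}\partial^\eps .
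\end{equation}

A possibly unoriented cobordism $J_-\prec_M J_+$ between links in $\R^3$ takes an augmentation $\eps_-$ of $J_-$ to an augmentation $\eps_+$ of $J_+$ \cite{EHK}. Chantraine, Dimitroglou Rizell, Ghiggini, and Golovko \cite[Theorems 1.1 and 1.3]{CDGG} relate the linearized cohomologies $LCH^*_\pm$ by exact sequences
\begin{gather}
\cdots\to LCH^k_-\to LCH^k_+\to H_{1-k}(M,J_-)\to LCH^{k+1}_-\to\cdots,\label{eq:pair}\\
\cdots\to H_{1-k}(J_-)\to LCH^k_-\oplus H_{1-k}(M)\to LCH^k_+\to\cdots,\label{eq:MV}
\end{gather}
where $M$ is compactified by its ends. Degrees lie in a cyclic group determined by the Maslov class \cite[\S1.1.1]{CDGG}. In general the sequences are ungraded exact triangles. If $M$ is oriented and $\eps_-$ is graded, then $\eps_+$ is graded and $k\in\Z/2$. Finally, a link with an augmentation has no cobordism to the empty set \cite[Corollary 1.4]{CDGG}.

\begin{lemma}\label{lem:ranks}
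Suppose that $J_\pm$ have at most $n$ components each and that $M$ has no closed components. Then
\begin{enumerate}
\item $|d(\eps_+)-d(\eps_-)-\dim H_*(M)|\le 2n$.
\end{enumerate}
If $M$ is oriented and $\eps_-$ is graded, then also
\begin{enumerate}\setcounter{enumi}{1}
\item $d_1(\eps_+)\le d_1(\eps_-)+2n$, and
\item $d_1(\eps_+)=d_1(\eps_-)$ when $J_\pm$ are knots.
\end{enumerate}
\end{lemma}

Closed components can always be discarded. Part (3) is the mod $2$ version of a result of Pan \cite{Pan} for cobordisms of Maslov number $0$.

\begin{proof}
Part (1) follows from \eqref{eq:MV}, since $\dim H_*(J_-)\le 2n$. By \eqref{eq:pair}, we have $d_1(\eps_+)\le d_1(\eps_-)+\dim H_{\mathrm{even}}(M,J_-)$. The last term counts the components of $M$ that miss $J_-$ or miss $J_+$, which gives (2).

If $J_\pm$ are knots, the component containing $J_-$ must reach $J_+$. So $M$ is connected and $d_1(\eps_+)\le d_1(\eps_-)$. For odd $k$, \eqref{eq:MV} reads $\F\to LCH^k_-\oplus\F\to LCH^k_+$, which gives the opposite inequality.
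\end{proof}

\section{Satellite construction without a twist at the top}\label{sec:construct}

The main work in this section is to prove the following proposition.

\begin{proposition}\label{prop:main}
Let $L$ be as in Theorem~\ref{thm:construct}, and let $P$ be an unoriented cobordism from $\Pi_-$ to $\Pi_+$. There is an unoriented cobordism from $\Sigma(\Lambda_-,\Delta^{2g}\Pi_-)$ to $\Sigma(\Lambda_+,\Pi_+)$. It is oriented if $P$ is oriented and $s$ is symmetric.
\end{proposition}

There are three steps:
\begin{enumerate}
\item reduce to a construction in $T^*L$;
\item find a function on $L$, defined up to sign, without critical points; and
\item take $n$ multiples of its differential and insert $P$ along a strip.
\end{enumerate}
The first and third steps follow \cite{GSY}. The twist is saved in the second, where \cite{GSY} uses a single-valued function. Lagrangians given by multivalued functions are familiar from Legendrian weaves \cite{CZ}. Our function is the height function of a Jenkins--Strebel differential \cite{Strebel}.

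\subsection{Reduction to the cotangent bundle}

Let $\lambda$ be the tautological $1$-form. For a $1$-manifold $Q$, define $\beta:\R\times J^1Q\to T^*(\R\times Q)$ by sending $(t,x,y,z)$ to the covector $e^t(z\,dt+y\,dx)$ at $(t,x)$. It takes the cylinder over the $1$-jet of a function $f$ to the graph of $d(e^tf)$, and
\begin{equation}\label{eq:beta}
\beta^*\lambda=d(e^tz)-e^t(dz-y\,dx).
\end{equation}
By \cite[Lemma 3.4]{GSY}, a neighborhood of the zero section in $T^*L$ has an embedding $\phi$ into $\R\times Y$ with $\phi^*(e^t\alpha)=-\lambda+d\theta$ for some function $\theta$. Over the ends, $\phi\circ\beta=\mathrm{id}\times\psi_\pm$, where $\psi_\pm$ are standard neighborhood charts for $\Lambda_\pm$ that preserve the contact form.

\begin{lemma}\label{lem:transfer}
Let $M\subset T^*L$ be an embedded Lagrangian that projects properly to $L$. Suppose that, over the ends of $L$, it corresponds under $\beta$ to the cylinders over Legendrian links $Q_\pm\subset J^1\Lambda_\pm$. Suppose also that $\lambda|_M=dF$ with $F=e^tz$ over both ends. Then $M$ embeds as an unoriented cobordism from the satellite of $\Lambda_-$ by $Q_-$ to the satellite of $\Lambda_+$ by $Q_+$.
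\end{lemma}

\begin{proof}
Scaling the fibers of $T^*L$ by a positive constant preserves the hypotheses, and scales $y$ and $z$ at the ends. Since $M$ is cylindrical outside a compact set, a small multiple of $M$ lies in the domain of $\phi$. On its image, $e^t\alpha$ has the primitive $\theta-F$. The knots $\Lambda_\pm$ are connected, so \eqref{eq:beta} gives $\theta=e^tz+C_\pm$ over the ends for constants $C_\pm$. Hence $\theta-F=C_\pm$ there.
\end{proof}

\subsection{A two-valued function on $L$}

\begin{lemma}\label{lem:rho}
There is a continuous function $\rho:L\to[0,\infty)$ such that:
\begin{enumerate}
\item Near each point, $\rho=|\tilde\rho|$ for a smooth function $\tilde\rho$ without critical points.
\item For $t\gg0$ we have $\rho=e^t$. For $t\ll0$ we have $\rho=e^t|f|$, where $f:\Lambda_-\to\R$ has exactly $4g$ zeros, all simple.
\item There is an orientation-preserving embedding $\Phi:\R\times[0,1]\to L$ with $\rho\circ\Phi(u,x)=e^u$, which has the form $(u,\varphi_\pm(x))$ for $\pm u\gg0$.
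\end{enumerate}
\end{lemma}

\begin{proof}
By the classification of surfaces, it suffices to work on any connected oriented surface of genus $g$ with an upper and a lower cylindrical end. For $g=0$, take $\R\times S^1$ and $\rho=e^t$.

For $g\geq1$, start with the half-cylinder $(\R/16g\Z)\times[0,\infty)$, with coordinates $(\xi,\rho)$ and orientation $d\rho\wedge d\xi$. The points $\xi\in4\Z$ cut its boundary into $4g$ edges. Glue these in pairs like the sides of the standard $4g$-gon, using transition maps of the form
\[(\xi,\rho)\mapsto(\mathrm{const}-\xi,\,-\rho).\]
All the vertices become one point, which we delete. The result is a smooth oriented surface of genus $g$ with two ends, on which (1) holds.

On the upper end, set $e^t=\rho$ and use $\xi$ as the circle coordinate. On the lower end, the $4g$ unit half-disks around the vertices fit together into a punctured cone. It has polar coordinates $0<r<1$ and $\vartheta\in\R/4g\pi\Z$, in which $\rho=r|\sin\vartheta|$. We normalize $\vartheta$ so that the half-disk at $\xi=0$ is $0\le\vartheta\le\pi$, with $\xi=r\cos\vartheta$. Choose a smooth positive function $\mu(\vartheta)$ that equals $\sin\vartheta$ on $[\pi/4,3\pi/4]$, and use the end coordinates $(t,\vartheta)$ with $e^t=r\mu(\vartheta)$. Then (2) holds with $f=\sin\vartheta/\mu(\vartheta)$.

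For (3), choose a smooth $\kappa:(0,\infty)\to(0,1]$ with $\kappa(\rho)=\rho/2$ for small $\rho$ and $\kappa(\rho)=1$ for large $\rho$. Let $\Phi(u,x)$ be the point $(\xi,\rho)=(x\kappa(e^u),e^u)$. For $u\gg0$ this point has $t=u$ and $\xi=x$. For $u\ll0$ it has $\cot\vartheta=x/2$, so $\mu(\vartheta)=\sin\vartheta$ and again $t=u$.
\end{proof}

\subsection{Assembling the cobordism}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Define $M_0\subset T^*L$ locally as the union of the graphs of $z_k\,d\tilde\rho$ for $1\le k\le n$. On the $k$th graph, let $F=z_k\tilde\rho$. The function $\tilde\rho$ is locally unique up to sign and $z_{n+1-k}=-z_k$, so $M_0$ and $F$ are globally defined. Since $d\tilde\rho\ne0$, the graphs are disjoint. Thus $M_0$ is an embedded Lagrangian with $\lambda|_{M_0}=dF$.

Over the upper end, $M_0$ is the cylinder over the $1$-jets of the constants $z_k$. Over the lower end, it is the cylinder over the $1$-jets of the functions $z_kf$. In both cases $F=e^tz$. The graphs of the $z_kf$ meet only over the $4g$ zeros of $f$, where all $n$ of them cross with distinct slopes. A small Legendrian isotopy turns each such point into a half twist, so the lower link is the closure of $\Delta^{2g}$.

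Now use $\Phi$ and $\beta$ to identify the part of $T^*L$ over the strip with $\R\times J^1[0,1]$. There $M_0$ is the cylinder over the trivial tangle. Replace this cylinder by $P$. The two agree near $x=0$ and $x=1$, so we get an embedded Lagrangian $M$. By Lemma~\ref{lem:rho}(3), it is cylindrical over the ends, and its links there are the closures of $\Delta^{2g}\Pi_-$ and $\Pi_+$.

Let $\theta_P$ be the primitive along $P$ from Definition~\ref{def:cob}. It is constant on each end, and on each of the cylindrical side strips, which join the two ends. We may therefore take it to vanish on both ends and near both sides. By \eqref{eq:beta}, the function $e^uz-\theta_P$ is a primitive of $\lambda$ on $P$. It agrees with $F$ near the sides and with $e^tz$ over the ends. So Lemma~\ref{lem:transfer} applies to $M$.

Finally, suppose that $P$ is oriented. Where $\rho>0$, orient the graph of $z_k\,d\rho$ by $s_k$ times the orientation of $L$. This matches $P$ and the two satellites. Across the curves $\rho=0$, the $k$th graph continues as the $(n+1-k)$th. Hence the orientation extends over $M$ when $s$ is symmetric.
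\end{proof}

\subsection{Changing the tangle}

The next lemma is a tangle version of \cite[Corollary 4.5]{GSY}. Its basic move corresponds to the trivalent vertex of a weave \cite{CZ}.

\begin{lemma}\label{lem:add}
There is an unoriented decomposable cobordism from $\sigma_i$ to $\sigma_i^2$ with a single handle, and it is oriented if the two strands point the same way. Consequently, $\Delta^a\prec\Delta^aB$ for every $a\geq\frac12$ and every positive braid $B$, with uniform orientations.
\end{lemma}

\begin{proof}
Take $i=1$. Two type I moves give
\[\sigma_1\simeq(l_1\sigma_2r_1)\,\sigma_1\,(l_1\sigma_2r_1)\simeq l_1\sigma_2\sigma_3\,(r_1l_1)\,\sigma_2r_1.\]
Deleting $r_1l_1$ is a $1$-handle, which is oriented when the original strands point the same way. The result is
\[l_1\sigma_2\sigma_3\sigma_2r_1\simeq l_1\sigma_3\sigma_2\sigma_3r_1\simeq\sigma_1(l_1\sigma_2r_1)\sigma_1\simeq\sigma_1^2.\]
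For each $i$, the half twist has a positive word ending in $\sigma_i$. Hence $\Delta^aB'\prec\Delta^a\sigma_iB'$ for any positive braid $B'$, and we induct on the length of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
Proposition~\ref{prop:main} gives (1) and its unoriented version. For $0<a\le2g$, Lemma~\ref{lem:add} gives a cobordism from $\Delta^a\Pi_-$ to $\Delta^{2g}\Pi_-$, which is oriented if $s$ is uniform. Apply Proposition~\ref{prop:main} to this cobordism and $\R\times\Lambda_-$, and then to $P$ and $L$. Stacking gives
\[\Sigma(\Lambda_-,\Delta^a\Pi_-)\prec\Sigma(\Lambda_-,\Delta^{2g}\Pi_-)\prec\Sigma(\Lambda_+,\Pi_+).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:recut}]
Cut the trivial tangle with signs $s$ along a vertical line. Make a type I loop just to the left of the line, and use type II moves to push its right cusp across the line at any chosen height. This inserts two adjacent opposite signs into the sequence of signs along the line. The two kinds of type I loop give the two possible orders. By repeating the move, we can append to $s$ any sequence with sum zero.

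Let $\bar s$ be the reverse of $s$, and let $s_0$ be the sequence of equal signs with sum $-\sum s_k$. Appending $s_0\bar s$ gives the symmetric sequence $s\,s_0\,\bar s$, of length at most $3n$. So the trivial tangle is isotopic to a concatenation $AA'$ with these signs along the cut. The tangles $\Pi_\pm'=A'\Pi_\pm A$ are symmetrically oriented and cobordant, and their closures are isotopic to those of $\Pi_\pm$. Now apply Theorem~\ref{thm:construct}(1).
\end{proof}

\section{Obstructions to cobordisms between satellites}\label{sec:obstruct}

To prove Theorem~\ref{thm:sharp}, we must constrain $a-b$, rule out $a=0$, and rule out $b=0$ for arbitrary orientations. These are Propositions~\ref{prop:difference}, \ref{prop:bottom}, and \ref{prop:top}. Throughout this section, $g\geq1$ and all links lie in $\R^3$.

\subsection{The difference of the twisting numbers}

Let $T_h=[\sigma_2^{2h+1}]$, a Legendrian $(2,2h+1)$ torus knot. Its two middle strands point the same way. So Lemma~\ref{lem:add} gives a genus $g$ cobordism $T_h\prec T_{h+g}$ that is decomposable without $0$-handles.

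\begin{lemma}\label{lem:positive}
Let $J=\Sigma(T_h,\Delta^k)$ on $n$ strands, with $k\geq2$. Put $\tau=k+2h-1$ and $\nu=\tau n(n-1)+(2h+3)n$.
\begin{enumerate}
\item Every augmentation of $J$ satisfies $\nu-4n\le d(\eps)\le\nu$.
\item If $s$ is symmetric, with $n_+$ positive and $n_-$ negative signs, then every graded augmentation satisfies $0\le d_1(\eps)-2n_+n_-\tau\le2n$.
\item If $h=0$ and $k$ is an integer, then $J$ has a graded augmentation for any orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
By type II moves, the $n$-copy of a cusp together with an adjacent half twist is isotopic to $n$ nested cusps without crossings \cite[\S4.1]{GSY}. Use one half twist in this way at each of the four cusps of $T_h$. The resulting front has $2n$ right cusps and $(2h+1)n^2+(k-2)n(n-1)$ crossings, for a total of $\nu$ generators.

The Maslov potential $(2,1,1,0)$ of $T_h$ lifts to this front. It gives an integer grading in which crossings have degree $0$ and right cusps have degree $1$. So $\partial$ vanishes on crossings and $\operatorname{rank}\partial^\eps\le2n$, which proves (1).

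For (2), the strands of each sign form a sublink. Call a crossing \emph{mixed} if it involves both sublinks. There are $2n_+n_-\tau$ mixed crossings, and they are exactly the odd crossings. This gives the upper bound. A word in $\partial c$ has an odd number of mixed letters if and only if $c$ is mixed, and $\eps$ vanishes on mixed letters. Hence the mixed crossings span a direct summand of the linearized complex. This summand is purely odd, so its differential is zero. This gives the lower bound.

In (3), every component is isotopic to $\Upsilon$ and so has a graded augmentation. Extend these by zero on crossings between distinct components.
\end{proof}

\begin{proposition}\label{prop:difference}
If $(a,b)$ is admissible for any of the four classes, then $a\le b+2g$. If it is admissible for symmetric or for arbitrary orientations, then $a=b+2g$.
\end{proposition}

\begin{proof}
Use $T_0\prec T_g$ and $\Pi_\pm=\Delta^\ell$, where $\ell\geq2$ and $a+\ell$ is an integer. Lemma~\ref{lem:positive} applies to the two ends of \eqref{eq:ab}, with $\tau_-=a+\ell-1$ and $\tau_+=b+\ell+2g-1$. The lower end has a graded augmentation. We fix $a$, $b$, $g$, $\ell$ and let $n\to\infty$.

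With a uniform orientation, $\Delta^\ell$ belongs to all four classes. We have $d(\eps_\pm)=\tau_\pm n^2+O(n)$, and Lemma~\ref{lem:ranks}(1) gives $d(\eps_+)\geq d(\eps_-)-2n$. So $\tau_+\geq\tau_-$.

For the second claim, let $n=4j$, and let $s$ consist of $j$ plus signs, $2j$ minus signs, and $j$ plus signs. Then $d_1(\eps_\pm)=\tau_\pm n^2/2+O(n)$, and Lemma~\ref{lem:ranks}(2) gives $\tau_+\le\tau_-$.
\end{proof}

\subsection{The algebra of a $2$-copy}\label{ssec:twocopy}

We compute differentials of plats with the half-disks of Sivek \cite[\S2]{Sivek}. At a vertical line, let $D_{ij}$, for $i<j$, be the sum of the words of the half-disks that start at a left cusp and end between strands $i$ and $j$. These entries form a strictly upper triangular matrix $D$. Just after the left cusps, $D_{12}=D_{34}=\dots=1$ and the other entries vanish. At a crossing $c$ of strands $k$ and $k+1$, we have $\partial c=D_{k,k+1}$. This entry then becomes $0$, and for $i<k$ and $j>k+1$,
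\begin{equation}\label{eq:rule}
\begin{aligned}
(D_{ik},D_{i,k+1})&\mapsto(D_{ik}c+D_{i,k+1},\,D_{ik}),\\
(D_{kj},D_{k+1,j})&\mapsto(D_{k+1,j},\,D_{kj}+cD_{k+1,j}).
\end{aligned}
\end{equation}
At a right cusp $e$ on strands $k$ and $k+1$, we have $\partial e=1+D_{k,k+1}$.

We now apply these rules to the $2$-copy of a plat $[w]$, viewing $D$ as a $4\times4$ matrix of $2\times2$ blocks. The resulting formulas are versions of those in \cite{Mishachev,NRSSZ}. Let $I$ be the identity matrix and $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

\emph{Left cusps.} Each left cusp doubles to $l_1l_3\sigma_2$. Call the new crossings $y$ (upper cusp) and $y'$ (lower cusp). After them, the diagonal blocks are $\eta_kE$ with $(\eta_1,\dots,\eta_4)=(y,y,y',y')$. The blocks $D_{12}$ and $D_{34}$ equal $I$, and the others vanish.

\emph{Crossings.} The rule at a crossing can be written as $D\mapsto G^{-1}(DG+\partial G)$, where $G$ is $\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$ on the two strands and the identity elsewhere. A crossing $c$ of $[w]$ doubles to $\sigma_2\sigma_1\sigma_3\sigma_2$. The product of the four matrices $G$ is $\left(\begin{smallmatrix}\mathbf c&I\\I&0\end{smallmatrix}\right)$, where the entries of $\mathbf c$ are the four new crossings. The diagonal entries are those at which a copy crosses itself. It follows that the off-diagonal blocks obey \eqref{eq:rule} with $\mathbf c$ in place of $c$, that $\eta_k$ and $\eta_{k+1}$ are exchanged, and that
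\begin{equation}\label{eq:block}
\partial\mathbf c=D_{k,k+1}+\eta_kE\,\mathbf c+\mathbf c\,\eta_{k+1}E .
\end{equation}
Filter the linearized complex from left to right. By \eqref{eq:block}, the subquotient spanned by the entries of $\mathbf c$ is a tensor product of two $2$-dimensional complexes, with differentials $\eps(\eta_k)E$ and $\eps(\eta_{k+1})E$. Therefore
\begin{equation}\label{eq:acyclic}
\text{this subquotient is acyclic if $\eps(\eta_k)=1$ or $\eps(\eta_{k+1})=1$.}
\end{equation}

\emph{Right cusps.} A right cusp doubles to $\sigma_2r_3r_1$, with a crossing $x$ and cusps $e,e'$. If the blocks arriving there are $\eta E$, $\eta'E$, and the off-diagonal block $N$, then
\begin{equation}\label{eq:cusp}
\partial x=N_{21},\qquad\partial e=1+N_{11}+\eta x,\qquad\partial e'=1+N_{22}+x\eta'.
\end{equation}

\subsection{Twisting at the bottom}

\begin{lemma}\label{lem:gap}
Every augmentation of the $2$-copy of $T_h$ satisfies either $d(\eps)\le8$ or $8h-4\le d(\eps)\le8h+12$. Both cases occur.
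\end{lemma}

\begin{proof}
The generators are the entries of $2h+1$ matrices $\mathbf c_i$, the crossings $y$ and $y'$, and six generators at the right cusps. At each $\mathbf c_i$ we have $D_{23}=0$ and $\{\eta_2,\eta_3\}=\{y,y'\}$. If $\eps(y)=1$ or $\eps(y')=1$, then $d(\eps)\le8$ by \eqref{eq:acyclic}. Otherwise, $\partial^\eps$ maps the entries of the $\mathbf c_i$ into the span of $y$ and $y'$. Its rank is then at most $8$, on a space of dimension $8h+12$.

To realize the first case, send $y$, $y'$, and the two crossings at the right cusps to $1$, and all other generators to $0$. Then $\eps(N)=0$ at both right cusps, and \eqref{eq:block} and \eqref{eq:cusp} show that $\eps\partial=0$. For the second case, send $\mathbf c_1$ to $I$ and all other generators to $0$. Then $\eps(N)=I$ at both right cusps, and again $\eps\partial=0$.
\end{proof}

\begin{proposition}\label{prop:bottom}
No pair $(0,b)$ is admissible for any of the four classes.
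\end{proposition}

\begin{proof}
Let $J$ be the $2$-copy of $T_5$. By Lemma~\ref{lem:gap}, it has two augmentations whose values of $d$ differ by a number in $[28,52]$. By Lemma~\ref{lem:ranks}(1), the same holds, with the interval $[20,60]$, for any link of at most two components that receives an unoriented cobordism from $J$.

Suppose that $(0,b)$ is admissible, and use the trivial $2$-tangle. If $b>0$, then admissibility and Lemma~\ref{lem:add} give a cobordism from $J$ to $\Sigma(T_{5+g},\Delta^{b+2})$. By Lemma~\ref{lem:positive}(1), the values of $d$ for that link differ by at most $8$, a contradiction.

If $b=0$, apply admissibility five times and stack. We get a cobordism from $J$ to the $2$-copy of $T_h$ with $h=5+5g\geq10$. By Lemma~\ref{lem:gap}, any two values of $d$ for that link differ by at most $16$ or by at least $68$, again a contradiction.
\end{proof}

\subsection{Twisting at the top}

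Take the $2$-copy of a downward-oriented right cusp and, inside a small ball, replace $\sigma_2r_3r_1$ by the clasp $\sigma_2^2r_3r_1$. In a standard neighborhood of the original arc, this is a $2$-tangle $\Wh$ with signs $(+,-)$. Its satellites are Whitehead doubles. If $x$ and $x'$ are the two crossings of the clasp, then \eqref{eq:cusp} is replaced by
\begin{equation}\label{eq:clasp}
\begin{aligned}
\partial x&=N_{21},&\partial e&=1+\eta+(N_{11}+\eta x)x',\\
\partial x'&=0,&\partial e'&=1+\eta'+x'(N_{22}+x\eta').
\end{aligned}
\end{equation}
Sivek \cite[\S5]{Sivek} computed linearized homologies of Whitehead doubles for augmentations built from those of the companion. We need to control all graded augmentations, so we use companions with few of them:
\[K_m=[(\sigma_2^2\sigma_1^2\sigma_2)^m\sigma_2].\]
Between the factors, orient strands $2$ and $3$ to the right and strands $1$ and $4$ to the left. For even $m$, $K_m$ is a knot.

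Insert $r_1l_1$ after the first factor of $K_m$. Since $\sigma_2\sigma_1^2\sigma_2r_1\simeq r_1$ and $l_1l_3\sigma_2r_1\simeq l_1$, the result is isotopic to $K_{m-1}$. Thus an oriented $1$-handle takes $K_{m-1}$ to $K_m$. As $K_0\simeq\Upsilon$, we obtain a genus $g$ cobordism $\Upsilon\prec K_{2g}$ that is decomposable without $0$-handles.

\begin{proposition}\label{prop:top}
There is no orientable cobordism from $\Sigma(\Upsilon,\Delta^{2g}\Wh)$ to $\Sigma(K_{2g},\Wh)$.
\end{proposition}

For $g=1$, the first of these is a figure-eight knot and $K_2$ is a $7_4$ knot. Both satellites are knots for every $g$, and $2<4g-1<4g$. So the proposition follows from Lemma~\ref{lem:ranks}(3) and the next two lemmas.

\begin{lemma}
The knot $\Sigma(\Upsilon,\Delta^{2g}\Wh)$ has a graded augmentation with $d_1(\eps)=4g-1$.
\end{lemma}

\begin{proof}
Starting from the front of $\Upsilon$ without crossings, we get the front $[\sigma_2\sigma_1^{4g}\sigma_2^2]$. Call its crossings $y,u_1,\dots,u_{4g},x,x'$. The $u_i$ and the two right cusps are odd, and $y,x,x'$ are even. We have $\partial u_1=y$, while $y$ and the other $u_i$ are cycles. The remaining differentials are given by \eqref{eq:clasp} with $\eta=0$, $\eta'=y$, and
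\[N=\begin{pmatrix}0&1\\1&u_{4g}\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&u_1\end{pmatrix}.\]
Send $x'$ to $1$ and all other generators to $0$. Then $\eps(N)=I$, so $\eps$ is a graded augmentation. We find
\[\partial^\eps u_1=y,\qquad\partial^\eps x=u_2+u_4+\dots+u_{4g},\qquad\partial^\eps e=x'.\]
The rank of $\partial^\eps$ cannot exceed the number of even generators, so it equals $3$. Now apply \eqref{eq:odd}.
\end{proof}

\begin{lemma}
Every graded augmentation of $\Sigma(K_{2g},\Wh)$ has $d_1(\eps)\le2$ or $d_1(\eps)\geq4g$.
\end{lemma}

\begin{proof}
Let $m=2g$. We first apply \eqref{eq:rule} to $K_m$ itself. Call the crossings of the $j$th factor $p_j,q_j,u_j,v_j,w_j$ and the last crossing $p_{m+1}$. Put $\omega_j=p_1\cdots p_j$, with $\omega_0=1$. Across the $j$th factor, $(D_{12},D_{13},D_{23})$ changes as follows:
\begin{multline*}
(\omega_{j-1},0,0)\mapsto(\omega_j,\omega_{j-1},0)\mapsto(\omega_{j-1}(1+p_jq_j),\omega_j,0)\\
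\mapsto(0,0,\omega_j)\mapsto(0,\omega_j,v_j\omega_j)\mapsto(\omega_j,0,0).
\end{multline*}
Hence the $p_j$, $q_j$, and $v_j$ are cycles, and
\begin{equation}\label{eq:Km}
\partial u_j=\omega_{j-1}(1+p_jq_j),\qquad\partial w_j=v_j\omega_j.
\end{equation}
Let $\mathcal I$ be the two-sided ideal generated by all $v_j$ and $1+q_jp_j$. Modulo $\mathcal I$, the triple $(D_{14},D_{24},D_{34})$ changes across the $j$th factor by
\begin{multline*}
(*,0,\gamma)\mapsto(*,\gamma,p_j\gamma)\mapsto(*,p_j\gamma,0)\\
\mapsto(p_j\gamma,*,0)\mapsto(*,p_j\gamma,0)\mapsto(*,0,p_j\gamma).
\end{multline*}
So at the right cusps,
\begin{equation}\label{eq:ends}
D_{12}=p_1\cdots p_{m+1},\qquad D_{34}\equiv p_{m+1}\cdots p_1\pmod{\mathcal I}.
\end{equation}

Now form the Whitehead double, with the clasp at the lower right cusp. Name the generators at the upper right cusp $x_1,e_1,e_2$, and those at the clasp $x_2,x_3,e_3,e_4$. At both places $(\eta,\eta')=(y,y')$. The off-diagonal blocks there, $N$ and $N'$ respectively, are obtained by substituting matrices into the entries $D_{12}$ and $D_{34}$ in \eqref{eq:ends}.

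The generators $y,y',x_1,x_2,x_3$ are even. Each of the $5m+1$ matrices has two odd entries, which for $\mathbf p_j$ are the off-diagonal ones. With the four cusps, there are $10m+6$ odd generators. Let $\eps$ be a graded augmentation, so that each $\eps(\mathbf p_j)$ is diagonal.

\emph{Case 1: $\eps(y)=0$.} From $\partial e_1$ we get $\eps(N_{11})=1$, so the $(1,1)$ entry of every $\eps(\mathbf p_j)$ is $1$. The $(1,2)$ entry of $\partial\mathbf p_1$ is $y(\mathbf p_1)_{22}+(\mathbf p_1)_{11}y'$, so $\eps(y')=0$. From $\partial e_2$ we then get $\eps(N_{22})=1$, and hence $\eps(\mathbf p_j)=I$ for all $j$. By \eqref{eq:block} and \eqref{eq:Km}, it follows that $\eps(\mathbf q_j)=I$ and $\eps(\mathbf v_j)=0$.

Let $R$ be the span of $y$, $y'$, and the entries of $\mathbf p_j+\mathbf q_j$ and $\mathbf v_j$ for $j\le m$. It has dimension $8m+2$. It contains the linear part of any word involving $y$ or $y'$, and the linear parts of the entries of any matrix coming from $\mathcal I$. By \eqref{eq:block} and \eqref{eq:Km}, $\partial^\eps$ maps the entries of all $5m+1$ matrices into $R$.

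By \eqref{eq:ends}, the linear parts of $N$ and $N'$ both equal $Z=\mathbf p_1+\dots+\mathbf p_{m+1}$ modulo $R$. So \eqref{eq:cusp} and \eqref{eq:clasp} show that the whole image of $\partial^\eps$ lies in the span of $R$, $Z_{11}$, $Z_{21}$, $Z_{22}$, and $x_3$. By \eqref{eq:odd},
\[d_1(\eps)\geq(10m+6)-(8m+6)=4g.\]

\emph{Case 2: $\eps(y)=1$.} Every crossing of $K_m$ involves a strand that starts at the upper left cusp, so \eqref{eq:acyclic} applies to every matrix. The pair $x_1,e_1$ also spans an acyclic subquotient, since $x_1$ appears in $\partial^\eps e_1$. Thus the subcomplex spanned by $y$, $y'$, the matrices, $x_1$, and $e_1$ has homology with basis $y,y'$.

Adjoin the even generators $x_2$ and $x_3$ to get a subcomplex $C$. Its homology is still purely even, $y$ is not a boundary in $C$, and no boundary in $C$ involves $x_2$ or $x_3$. Now consider
\[\partial e_3=1+y+(N'_{11}+yx_2)x_3.\]
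If $\eps(x_3)=1$, then $\partial^\eps e_3$ involves $x_2$. If $\eps(x_3)=0$, then $\partial^\eps e_3$ is $y$ or $y+x_3$. In neither case is it a boundary in $C$, so adjoining $e_3$ creates no odd homology. Only $e_2$ and $e_4$ remain, and therefore $d_1(\eps)\le2$.
\end{proof}

\subsection{The admissible pairs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The pairs in the first row are admissible by \cite[Theorem 1.4]{GSY} applied to $\Delta^{b-1}\Pi_\pm$. Those in the second row are admissible by Theorem~\ref{thm:construct}(1) applied to $\Delta^b\Pi_\pm$. For the last two rows, Lemma~\ref{lem:add} and Proposition~\ref{prop:main} give
\[\Sigma(\Lambda_-,\Delta^a\Pi_-)\prec\Sigma(\Lambda_-,\Delta^{b+2g}\Pi_-)\prec\Sigma(\Lambda_+,\Delta^b\Pi_+).\]

Conversely, Propositions~\ref{prop:difference} and \ref{prop:bottom} exclude every unlisted pair except $(2g,0)$ for arbitrary orientations, and Proposition~\ref{prop:top} excludes that one. Their proofs use only trivial cylinders $P$ and the cobordisms $T_h\prec T_{h+g}$ and $\Upsilon\prec K_{2g}$.
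\end{proof}

\section{Fillings and further questions}\label{sec:fillings}

With no twist at the top, we can fill positive braid satellites all the way down to the contact framing.

\begin{corollary}
Suppose that $\Upsilon\prec\Lambda$ by a connected cobordism of genus $g\geq1$, where $\Lambda$ is a knot in $\R^3$. Then $\emptyset\prec\Sigma(\Lambda,B)$ for every uniformly oriented positive braid $B$. In particular, every uniformly oriented $n$-copy of $\Lambda$ has an exact Lagrangian filling.
\end{corollary}

\begin{proof}
Absorbing one half twist at each cusp turns $\Sigma(\Upsilon,\Delta)$ into $n$ unlinked copies of $\Upsilon$ \cite[Lemma 4.1]{GSY}. Lemma~\ref{lem:add} and Proposition~\ref{prop:main} then give
\[\emptyset\prec\Sigma(\Upsilon,\Delta)\prec\Sigma(\Upsilon,\Delta^{2g}B)\prec\Sigma(\Lambda,B).\qedhere\]
\end{proof}

Two questions are not settled here. First, Theorem~\ref{thm:sharp} treats classes of orientations. For a single sequence of signs, the pair $(2g,0)$ works if the sequence is symmetric and fails if it is $(+,-)$. We have not determined what happens for non-symmetric sequences with $n\geq3$.

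Second, the decomposable version of \eqref{eq:ab} in \cite[Theorem 1.6]{GSY} assumes a condition on the order of the handles, called Property A. Our counterexamples have no $0$-handles, so they satisfy it. Hence the twisting numbers $(2g+1,1)$ are optimal in that theorem as well. We do not know whether Property A can be dropped.

\end{document}
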